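\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[noend,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\texttt{dist}}
\newcommand{\mst}{\texttt{mst}}
\newcommand{\eps}{\varepsilon}

\title{Light Edge Fault Tolerant Spanners by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz, Koranteng, and Wang [ICALP '25] showed that every graph has a spanner that tolerates $f$ edge faults and is light compared to the cheapest subgraph that preserves connectivity under $2f$ edge faults. They also showed that $2f$ cannot be lowered to $2f-1$. Their upper bound combines a Steiner forest packing theorem of Chekuri and Shepherd with blocking sets and random subsampling, and it loses a factor of $O(f^{1/2})$ over the fault-free lightness bound.

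We give a short proof that uses none of these three tools. It runs several ordinary greedy spanner constructions side by side and counts how many of them a fault set can touch. Its only outside ingredients are the minimax theorem and the fault-free lightness bound. The resulting bound is also stronger: the factor $O(f^{1/2})$ becomes $3$, which for multigraphs is optimal up to a constant.
\end{abstract}

\section{Introduction}

This paper concerns the total weight of \emph{spanners} that must survive edge failures. Graphs are undirected and loopless, with positive edge weights $w$ and at least one edge. Parallel edges are allowed unless we say otherwise. A subgraph keeps all nodes, and we identify it with its edge set.

\begin{definition}[Edge Fault Tolerant Spanners \cite{CLPR10}]
Let $s \ge 1$. A subgraph $H \subseteq G$ is an \emph{$f$-edge fault tolerant ($f$-EFT) $s$-spanner} if
$$\dist_{H \setminus F}(u,v) \le s \cdot \dist_{G \setminus F}(u,v)$$
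for every pair of nodes $u,v$ and every set $F$ of at most $f$ edges.
\end{definition}

When $f=0$, the weight of a spanner is measured by its \emph{lightness}, the ratio $w(H)/w(\mst(G))$ to the weight of a minimum spanning tree. A long line of work, including \cite{ADDJS93,ENS15,CW18,LS23,Bodwin25}, has shown that every $n$-node graph has a $(1+\eps)(2k-1)$-spanner of lightness $O(\eps^{-1}n^{1/k})$ for $0<\eps\le 1$.

\subsection{Competitive Lightness}

Already for $f=1$, this ratio can be forced to be arbitrarily large. Bodwin, Dinitz, Koranteng, and Wang \cite{BDKW25} therefore replaced the spanning tree by a fault tolerant benchmark.

\begin{definition}[Connectivity Preservers and Competitive Lightness \cite{BDKW25}]
A subgraph $Q \subseteq G$ is a \emph{$g$-EFT connectivity preserver} if $Q \setminus F$ and $G \setminus F$ have the same components whenever $|F| \le g$. The \emph{$g$-competitive lightness} of $H \subseteq G$ is
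$$\ell_g(H \mid G) := \frac{w(H)}{\min_Q w(Q)},$$
where $Q$ ranges over the $g$-EFT connectivity preservers of $G$.
\end{definition}

\subsection{Main Result: The Threshold at $2f$}

The main theorem of \cite{BDKW25} says that $f$-EFT spanners can always be made light against $g=2f$, but not against $g=2f-1$. We prove it in the following form.

\begin{theorem}[Main Result] \label{thm:main}
Let $f,k \ge 1$ and $n \ge 2$ be integers, let $\eps>0$, and put $s=(1+\eps)(2k-1)$.
\begin{itemize}
\item \textbf{(Upper Bound)} Every $n$-node graph $G$ has an $f$-EFT $s$-spanner $H$ with
$$\ell_{2f}(H \mid G) \le O\left((1+\eps^{-1})\, n^{1/k}\right).$$
\item \textbf{(Lower Bound)} There is a simple $n$-node graph $G$ in which every $f$-EFT $s$-spanner $H$ has
$$\ell_{2f-1}(H \mid G) \ge \frac{n}{12 f^2 s}.$$
\end{itemize}
\end{theorem}

Our contribution is the proof of the upper bound. The lower bound construction of \cite{BDKW25} is already short, and we include it for completeness.

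\subsection{The Dependence on $f$ and the Running Time}

The upper bound is a reduction to the fault-free problem. Let $\lambda(n,s+1)$ denote the worst-case lightness of fault-free $s$-spanners, as formalized in Section~\ref{sec:girth}.

\begin{theorem} \label{thm:reduction}
Let $f \ge 1$ be an integer, let $s \ge 1$, and let $Q$ be any $2f$-EFT connectivity preserver of an $n$-node graph $G$. Then $G$ has an $f$-EFT $s$-spanner $H$ with
$$w(H) \le \big(1+2\lambda(n,s+1)\big) \cdot w(Q).$$
\end{theorem}

For comparison, \cite{BDKW25} obtain $\ell_{2f} \le O(f^{1/2}\lambda)$ in general, $\ell_{2f} \le O(f\lambda)$ in randomized polynomial time, and $\ell_{(2+\eta)f} \le O_\eta(\lambda)$. They ask whether $2f$-competitive lightness has to grow with $f$, and Theorem~\ref{thm:reduction} shows that it does not. It also gives their bound on $\ell_{(2+\eta)f}$, since $\ell_g$ is nonincreasing in $g$. In Section~\ref{sec:poly} we achieve $\ell_{2f} \le 2+4\lambda$ in polynomial time.

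\subsection{Paper Outline}

Section~\ref{sec:overview} explains the idea and its relation to earlier work. The whole proof of the upper bound is in Sections~\ref{sec:girth}--\ref{sec:lightness}. Lower bounds are in Section~\ref{sec:lower}.

\section{Technical Overview} \label{sec:overview}

\paragraph{The Earlier Proof.}
The only previous proof we know is that of \cite{BDKW25}. It starts from $Q$ and runs the fault tolerant greedy algorithm \cite{BDPV18}, recording the fault sets in a blocking set \cite{BP19}. A theorem of Chekuri and Shepherd \cite{CS09} supplies $2f+1$ forests in $Q$ that use each edge at most twice, and each new spanner edge is assigned to a host forest. The edges hosted by one forest may still form short cycles, so they are randomly subsampled and pruned, at the cost of a factor of $f$. A further case analysis, with two sampling rates, lowers this cost to $f^{1/2}$.

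\paragraph{One Greedy Spanner per Forest.}
We keep the host forests, but never let the short cycles form. Give each forest its own fault-free greedy spanner, and put each edge of $G \setminus Q$ into \emph{one} spanner that lacks a short path for it, if there is one. An edge that is left out then has a short path in all $2f+1$ spanners. A failed edge lies in at most two spanners, so $f$ failures leave one of them intact. Each spanner adds at most $\lambda$ times the weight of its forest, and the forests together weigh at most $2w(Q)$. Thus the added weight is at most $2\lambda\, w(Q)$.

\paragraph{Fractional Packing Suffices.}
This count is unchanged if there are $(2f+1)t$ forests, each edge of $Q$ lies in at most $2t$ of them, and each new edge goes into $t$ spanners. The value of $t$ cancels, however large it is. So we need only a \emph{fractional} packing of forests, which follows from a one-paragraph induction and the minimax theorem. This removes the need for \cite{CS09}.

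\paragraph{Sources of the Ideas.}
Starting from $Q$, hosting edges in forests, and passing to a minimum spanning forest in Lemma~\ref{lem:weight} all come from \cite{BDKW25}. Obtaining fault tolerance from several edge-disjoint spanners is the idea of Chechik, Langberg, Peleg, and Roditty \cite{CLPR10}. The packing statements are known. Lemma~\ref{lem:cheap} is a case of the integrality gap bound for Steiner forest \cite{AKR95,GW95}, and our proof follows Bar-Yehuda's local ratio argument \cite{BarYehuda00}. Turning such a bound into a fractional packing by duality is standard \cite{CV02,JMS03}. What is new is the rule for distributing edges among the greedy spanners, and the observation that this rule needs only a fractional packing.

\section{Constructing Light Fault-Tolerant Spanners}

\subsection{Weighted Girth} \label{sec:girth}

\begin{definition}[Weighted Girth \cite{ENS15}]
A graph has \emph{weighted girth $>\gamma$} if $w(C) > \gamma \cdot \max_{e \in C} w(e)$ for each of its cycles $C$. Let $\lambda(n,\gamma)$ be the supremum of $w(K)/w(\mst(K))$ over connected graphs $K$ that have at most $n$ nodes and weighted girth $>\gamma$.
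\end{definition}

Requiring exactly $n$ nodes gives the same supremum, since one can attach very light leaves. For $\gamma \ge 2$ these graphs have no parallel edges. Note that $\lambda \ge 1$ and that $\lambda$ is nonincreasing in $\gamma$. As in \cite{BDKW25}, we take the fault-free bound as given. It is used only to evaluate $\lambda$ at the very end.

\begin{theorem}[\cite{LS23,Bodwin25}] \label{thm:faultfree}
For integers $n \ge 2$ and $k \ge 1$ and for $0<\eps \le 1$, we have $\lambda(n,(1+\eps)2k) \le O(\eps^{-1} n^{1/k})$.
\end{theorem}

\subsection{Fractional Forest Packing} \label{sec:packing}

Let $Q$ be a graph, let $r \ge 1$ be an integer, and let $D$ be a set of pairs of distinct nodes such that
\begin{equation} \label{eq:cut}
\text{every cut that separates a pair in $D$ contains at least $r$ edges of $Q$.}
\end{equation}
A \emph{connector} is a subgraph $T \subseteq Q$ in which every pair in $D$ is joined by a path.

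\begin{lemma} \label{lem:cheap}
For all nonnegative edge costs $y$, some connector $T$ has $y(T) \le \frac{2}{r}\, y(Q)$.
\end{lemma}
\begin{proof}
We use induction on the number of nodes. If $D$ is empty, take $T=\emptyset$. Otherwise, let $A$ be the set of nodes that occur in $D$, and let $z(e) \in \{0,1,2\}$ count the endpoints of $e$ in $A$. By \eqref{eq:cut}, each node of $A$ has degree at least $r$, so $z(Q) \ge r|A|$. Take the largest $\delta \ge 0$ for which $y' := y-\delta z$ is nonnegative. Then $y'(a)=0$ for some edge $a$.

Contract $a$, discarding loops and any pair whose nodes have merged. This creates no new cuts, so \eqref{eq:cut} still holds. Apply induction to the costs $y'$, add $a$ to the resulting connector, and delete edges until it is a minimal connector $T$ of $Q$. We have $y'(T) \le \frac2r\, y'(Q)$.

By minimality, $T$ is a forest whose leaves all lie in $A$. Its non-isolated nodes have average degree at most $2$, and those outside $A$ have degree at least $2$. Hence
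$$z(T) = \sum_{v \in A} \deg_T(v) \le 2|A| \le \tfrac2r\, z(Q).$$
Since $y=y'+\delta z$, the two bounds give $y(T) \le \frac2r\, y(Q)$.
\end{proof}

\begin{corollary} \label{cor:packing}
For some integer $t \ge 1$ there are connectors $T_1,\dots,T_{rt}$, not necessarily distinct, such that each edge of $Q$ lies in at most $2t$ of them.
\end{corollary}
\begin{proof}
We may assume $Q$ has an edge. By Lemma~\ref{lem:cheap}, for every probability distribution on edges $e \in Q$ there is a connector $T$ with $\Pr_e[e \in T] \le 2/r$. By von Neumann's minimax theorem for finite zero-sum games, there is then a distribution $\mu$ on connectors with $\Pr_{T \sim \mu}[e \in T] \le 2/r$ for every edge $e$. These are linear constraints with rational coefficients, so we can take $\mu$ rational. Let $t$ be a common denominator, and list each connector $T$ exactly $rt \cdot \mu(T)$ times.
\end{proof}

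\subsection{The Greedy Algorithm}

Now let $G,Q,f,s$ be as in Theorem~\ref{thm:reduction}. Put $r=2f+1$, and let $D$ consist of the endpoint pairs of the edges in $G \setminus Q$. Then \eqref{eq:cut} holds. Indeed, if a cut crossed by an edge $(u,v) \in G \setminus Q$ had at most $2f$ edges of $Q$, then failing those edges would separate $u$ from $v$ in $Q$ but not in $G$. So we may run Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Input:} Graph $G$, stretch $s$, fault tolerance $f$, and a $2f$-EFT connectivity preserver $Q$\;
\BlankLine
Let $T_1,\dots,T_{(2f+1)t}$ be the connectors from Corollary~\ref{cor:packing}\;
Let $S_i \gets \emptyset$ for all $i$\;
\ForEach{edge $e=(u,v) \in G \setminus Q$, from lightest to heaviest}{
  Let $I \gets \{\, i : \dist_{T_i \cup S_i}(u,v) > s \cdot w(e) \,\}$\;
  \If{$|I| \ge t$}{
    add $e$ to $S_i$ for exactly $t$ indices $i \in I$\;
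  }
}
\textbf{Return} $H = Q \cup \bigcup_i S_i$\;
\caption{\label{alg:main} Side-by-Side Greedy Spanners}
\end{algorithm}

\begin{lemma} \label{lem:correct}
The output $H$ is an $f$-EFT $s$-spanner of $G$.
\end{lemma}
\begin{proof}
Fix $F$ with $|F| \le f$. By concatenating along shortest paths, it is enough to show that $\dist_{H \setminus F}(u,v) \le s \cdot w(e)$ for each edge $e=(u,v) \in G \setminus F$. This is clear if $e \in H$. Otherwise $|I|<t$ when $e$ was considered, so more than $2ft$ of the graphs $T_i \cup S_i$ contain a $u$--$v$ path of weight at most $s \cdot w(e)$. An edge of $Q$ lies in at most $2t$ of these graphs, and any other edge lies in at most $t$. So $F$ meets at most $2ft$ of them, and one of the paths survives.
\end{proof}

\subsection{Analysis of Lightness} \label{sec:lightness}

\begin{lemma} \label{lem:weight}
At the end of the algorithm, $w(S_i) \le \lambda(n,s+1) \cdot w(T_i)$ for every $i$.
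\end{lemma}
\begin{proof}
Let $M$ be a minimum spanning forest of $T_i \cup S_i$. Since $T_i$ connects the endpoints of every edge of $S_i$, it has the same components as $T_i \cup S_i$, and so $w(M) \le w(T_i)$.

We claim that $K := M \cup S_i$ has weighted girth $>s+1$. Let $C$ be a cycle of $K$. By the cycle property of minimum spanning forests, some heaviest edge of $C$ lies outside $M$, and hence in $S_i$. Therefore the edge $e \in C \cap S_i$ that was added last is a heaviest edge of $C$. The path $C \setminus \{e\}$ was already in $T_i \cup S_i$ when $e$ was added, so $w(C)-w(e) > s \cdot w(e)$. This proves the claim.

As $M$ is also a minimum spanning forest of $K$, applying the definition of $\lambda$ to each component gives $w(S_i) \le w(K) \le \lambda(n,s+1) \cdot w(M) \le \lambda(n,s+1) \cdot w(T_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The stretch is given by Lemma~\ref{lem:correct}. Each edge of $H \setminus Q$ lies in exactly $t$ sets $S_i$, and each edge of $Q$ lies in at most $2t$ connectors. By Lemma~\ref{lem:weight},
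$$t \cdot w(H \setminus Q) = \sum_i w(S_i) \le \lambda(n,s+1) \sum_i w(T_i) \le 2t \cdot \lambda(n,s+1) \cdot w(Q).$$
Divide by $t$ and add $w(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Upper Bound]
Apply Theorem~\ref{thm:reduction} with $Q$ of minimum weight. For $\eps'=\min\{\eps/2,1\}$ we have $s+1 = 2k+\eps(2k-1) \ge (1+\eps')2k$. Theorem~\ref{thm:faultfree} then gives $\lambda(n,s+1) \le O((1+\eps^{-1})n^{1/k})$.
\end{proof}

\subsection{Polynomial Time} \label{sec:poly}

This subsection is not needed for Theorem~\ref{thm:main}. The number $t$ could be large, so for an efficient algorithm we return to the integral packing used in \cite{BDKW25}.

\begin{corollary}
An $f$-EFT $s$-spanner $H$ with $\ell_{2f}(H \mid G) \le 2+4\lambda(n,s+1)$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
A $2f$-EFT connectivity preserver $Q$ of at most twice the minimum weight can be found in polynomial time \cite{DKK22}. If $Q=G$, return it; otherwise $r \le |Q|$ by \eqref{eq:cut}. Chekuri and Shepherd \cite[Theorem 3.1]{CS09} show that in a graph whose degrees are all even, one can find in polynomial time $r$ edge-disjoint forests that each connect every $2r$-edge-connected pair of nodes.

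Apply this after replacing each edge of $Q$ by two paths of length two, which makes every pair in $D$ $2r$-edge-connected. Let $T_i$ contain an edge of $Q$ if the $i$th forest contains one of its two paths in full. These connectors satisfy Corollary~\ref{cor:packing} with $t=1$. Algorithm~\ref{alg:main} now makes $r$ shortest path computations per edge, and the analysis above applies.
\end{proof}

\section{Lower Bounds} \label{sec:lower}

\subsection{Competition Parameter $2f-1$}

We use the ring construction of \cite{BDKW25}, with parameters chosen to cover every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Lower Bound]
Let $m=\lfloor n/(f+1) \rfloor$. If $m<3s$, then $n<(m+1)(f+1) \le 8fs$ and the claimed bound is less than $1$. In this case take $G$ to be a path, which is its own only spanner and only preserver.

Otherwise, place hubs $v_0,\dots,v_{m-1}$ on a ring. Join each two consecutive hubs by $f$ paths of two unit-weight edges, each through a new node, and by a \emph{chord} of weight $m/s \ge 3$. At most $f$ nodes remain; attach them to $v_0$ as leaves by unit-weight edges. Let $Q$ be the set of unit-weight edges, so that $w(Q) \le 3mf$. The ends of each chord are joined by $2f$ edge-disjoint paths in $Q$, namely $f$ in each direction around the ring. Hence $Q$ is a $(2f-1)$-EFT connectivity preserver.

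Suppose that $H$ omits a chord, and fail one edge on each of the $f$ two-edge paths beside it. A surviving path in $H$ between the ends of the chord must cross the other $m-1$ gaps of the ring. Its weight is at least $2(m-1)>m$, and $m$ is $s$ times the weight of the chord. So every $f$-EFT $s$-spanner $H$ contains all $m$ chords. Since $n<(m+1)(f+1) \le 4mf$, we get
\[
\ell_{2f-1}(H \mid G) \ge \frac{m^2/s}{3mf} = \frac{m}{3fs} \ge \frac{n}{12f^2s}. \qedhere
\]
\end{proof}

\subsection{Competition Parameter $2f$}

With parallel edges, a simplified form of the blow-up in \cite{BDKW25} matches Theorem~\ref{thm:reduction}. In particular, some bound on $\lambda$ is an unavoidable ingredient of our upper bound.

\begin{theorem}
For all integers $n \ge 2$, $f \ge 1$ and all $s \ge 1$, there is a multigraph $G$ on at most $n$ nodes in which every $f$-EFT $s$-spanner $H$ has $\ell_{2f}(H \mid G) \ge \lambda(n,s+1)/2$.
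\end{theorem}
\begin{proof}
Let $K$ be connected, with at most $n$ nodes and weighted girth $>s+1$. Form $G$ by taking $2f+1$ copies of each edge. The copies of $\mst(K)$ form a $2f$-EFT connectivity preserver. If $H$ kept at most $f$ copies of an edge $e$, then failing them would leave a copy in $G$, while every surviving path in $H$ between its ends would weigh more than $s \cdot w(e)$. Thus
$$\ell_{2f}(H \mid G) \ge \frac{f+1}{2f+1} \cdot \frac{w(K)}{w(\mst(K))}.$$
The first factor exceeds $1/2$, and the second can be made arbitrarily close to $\lambda(n,s+1)$.
\end{proof}

\section{Future Directions}

For multigraphs, the worst-case $2f$-competitive lightness is now known to be $\Theta(\lambda(n,s+1))$. For simple graphs, the lower bound of \cite{BDKW25} is $\Omega(\lambda(n/(2f),s+1))$, which leaves a gap.

\begin{question}
In simple graphs, does the worst-case $2f$-competitive lightness decrease polynomially with $f$?
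\end{question}

The vertex fault problem posed in \cite{BDKW25} also remains open. The count in Lemma~\ref{lem:correct} does not carry over directly, because a single failed node can lie in every connector.

\end{document}
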